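\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newenvironment{pf}{\medskip\noindent{\it Proof --- \ }}{\hfill\nobreak$\Box$\par\bigbreak}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\AAA}{\mathbb A}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}\newcommand{\WW}{\mathcal W}\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathfrak X}\newcommand{\cY}{\mathfrak Y}\newcommand{\m}{\mathfrak m}
\newcommand{\rhob}{\bar\rho}\newcommand{\GL}{\mathrm{GL}}\newcommand{\U}{\mathrm U}
\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Fil}{\mathrm{Fil}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\title[Density of modular points of unitary type]{On the density and the number of modular points in deformation spaces of unitary type}
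\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $E$ be a CM field, $F$ its maximal totally real subfield, $p$ a prime and $n\geq 2$ an integer. Let $S$ be a finite set of places of $F$ containing those above $p\infty$ and those ramified in $E$. The conjugate self-dual lifts of a semisimple representation
$$\rhob:G_{E,S}\longrightarrow \GL_n(\overline{\F}_p)$$
are the points of a rigid analytic space $\cX=\cX(\rhob)$. Such a point is {\it modular} if it comes from a conjugate self-dual, cohomological, cuspidal automorphic representation of $\GL_n(\AAA_E)$ which is unramified above $p$. How large is the Zariski closure of the modular points?

For $\GL_2$ over $\Q$, this question led Gouv\^ea and Mazur \cite{gm} to the infinite fern. In the present setting, Chenevier conjectured that the modular points are Zariski-dense when $\rhob$ is irreducible \cite[Conj.~1.15]{fern}. For $n=3$ and $p$ odd and totally split in $E$, he proved that every irreducible component of their closure has dimension at least $6[F:\Q]$. Hellmann, Margerin and Schraen \cite{hms} showed for general $n$ that the closure is a union of components of $\cX$, under Taylor--Wiles hypotheses and when the finite places of $S$ split in $E$. Hernandez and Schraen \cite{hs} removed the Taylor--Wiles hypotheses. They assume that the $p$-adic places of $F$ are unramified over $\Q$ and split in $E$, and they treat the closure of the fern attached to ``conveniently modular'' points. Our first result has no hypothesis.

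\medskip
{\bf Theorem A:} {\it For all $E$, $p$, $n$, $S$ and $\rhob$, every irreducible component of the Zariski closure of the modular points is an irreducible component of $\cX$. It has dimension $[F:\Q]\frac{n(n+1)}2$, and $\cX$ is generically smooth along it.

In particular, if $\cX$ is irreducible (as in the unobstructed case) and has one modular point, then the modular points are Zariski-dense.}
\medskip

It turns out that very few weights are needed. Weights are elements of $\Z^t$, where $t=n[F:\Q]$. Let $\WW\subset\Z^t$ be a coset of a subgroup of rank $r$ which contains a strictly dominant weight. For instance $\WW$ may be a single arithmetic progression ($r=1$), or the set of parallel weights ($r=n$). Let $\cX_\WW\subset\cX$ be the locus where the Hodge--Tate--Sen weights lie in the affine span of $\WW$, and set
$$u=[F:\Q]\tfrac{n(n-1)}2,\qquad b=u+r .$$

{\bf Theorem B:} {\it Every irreducible component $\cY$ of the Zariski closure of the modular points with weight in $\WW$ is an irreducible component of $\cX_\WW$, of dimension $b$.}
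\medskip

Theorem A is the case $\WW=\Z^t$. Both results follow from a count. For $Z\subset\cX$, let $N(Z,k)$ be the number of modular points of $Z$ whose weight lies in $\WW$ and has coordinates at most $k$ in absolute value.

\medskip
{\bf Theorem C:} {\it For $\cY$ as above, $N(\cY,k)\asymp k^b$ as $k\to\infty$. For any closed analytic subset $Z\subset \cX$ of dimension $e$,
$$N(Z,k)=O\big((k^{b+1}\log k)^{e/(e+1)}\big).$$
In particular $N(Z,k)=O(k^{b-1/b}\log k)$ if $e<b$.}
\medskip

Thus any set of modular points of positive upper density is already Zariski-dense in one of the components $\cY$.

The earlier proofs add up the tangent spaces of the leaves of the fern through a modular point. This cannot work in general. If $F=\Q$, $n=3$ and $p$ is inert, there are only two leaves. They have dimension $3$ and share the line of twists, so they span at most $5$ of the $6$ directions. (See \cite{cmq} for the local theory beyond $\GL_n$.)

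We use no eigenvariety. We form a determinant of Hecke eigenvalues indexed by the $O(k^b)$ automorphic representations of weight at most $k$. Rankin--Selberg theory lets us choose it nonzero, of size $\exp(O(k^{b+1}\log k))$, and its square is an integer. If $\ell$ of the representations lie on a subvariety of dimension $e$, its $p$-adic valuation is $\gg\ell^{1+1/e}$. This gives the upper bound in Theorem C. For the lower bound, we show that an analytic function which is nonzero at one modular point is nonzero at a positive proportion of them. When $n\equiv2\bmod4$ and $[F:\Q]$ is odd, no definite unitary group is quasi-split at all finite places, so we carry this out in the homology of Shimura varieties.

Several of these ideas come from elsewhere. The determinant argument is modelled on those of Bombieri--Pila \cite{bp} and Heath-Brown \cite{hb} for rational points; discriminants of Hecke algebras were studied $p$-adically in \cite{ce}. Our use of Rankin--Selberg convolutions follows Duke and Kowalski \cite{dk}. The boundedness of the modular points (Lemma \ref{approx}) is an observation of Pan \cite{pan} for modular forms. The lower bound is a quantitative relative of the density of algebraic vectors in completed cohomology (see \cite{ep}). It uses the classical device of multiplying by Hasse invariants, and the continuity of traces in the weight, as in \cite{urban}. Adjoint Selmer groups bound the dimension of $\cX$ from above, as in \cite{allen,hs}.

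The deep inputs are Thorne's theorem on adjoint Selmer groups \cite{thorne} and the endoscopic classification for unitary groups \cite{mok,kmsw}. The latter rests on results supplied in \cite{agikms} and on the weighted fundamental lemma, for which see \cite{hd}. When $n\equiv2\bmod4$ and $[F:\Q]$ is odd, and only then, we also use a vanishing theorem from the preprint \cite{lp} of Lan and Pan.

We do not prove all of Chenevier's conjecture. By Theorem A, it is equivalent to the assertion that each component of $\cX$ carries a modular point lying on no other component. This includes a Serre-type modularity conjecture for $\rhob$. For results in that direction, see \cite{allen}.

\section{The deformation space of type $\U(n)$}

\subsection{Deformations}
Fix $\iota:\Qpb\simeq\C$ and a finite extension $L\subset\Qpb$ of $\Q_p$ containing the conjugates of $E$. Let $\OO$, $\varpi$, $\F$ be its ring of integers, a uniformizer and its residue field. We assume that $\rhob$ is defined over $\F$, and enlarge $L$ when convenient. Let $c$ be a complex conjugation and $\chi$ the cyclotomic character, of Hodge--Tate weight $-1$. Frobenius elements are geometric, and $q_w$ is the norm of a place $w$.

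A representation or determinant $\rho$ of $G_{E,S}$ is {\it of type $\U(n)$} if $\rho^\vee\simeq\rho^c\otimes\chi^{n-1}$. For odd $n$, this is the convention of \cite{fern} up to a Tate twist. Let $\rhob$ be semisimple of type $\U(n)$. Its deformations of type $\U(n)$, as a determinant, are classified by a complete noetherian local $\OO$-algebra $R$, topologically generated by coefficients of characteristic polynomials \cite{chdet}. Let $\cX$ be the generic fiber of $R$. By a point of $\cX$ we mean a $\Qpb$-point, that is, a semisimple lift of $\rhob$ of type $\U(n)$.

\subsection{Modular points and weights}\label{modular}
Consider the cuspidal automorphic representations $\Pi$ of $\GL_n(\AAA_E)$ such that:
\begin{itemize}
\item[(P1)] $\Pi^\vee\simeq\Pi^c$;
\item[(P2)] $\Pi$ is regular algebraic;
\item[(P3)] $\Pi$ is unramified outside $S$ and above $p$.
\end{itemize}
Such a $\Pi$ is tempered, and has a Galois representation $\rho_\Pi$ of type $\U(n)$, compatible with the local Langlands correspondence at all finite places. The same holds with $p$ replaced by any other prime (see \cite[Thm.~2.1.1]{blggt} and \cite{car}). At an unramified place $w\nmid p$, the eigenvalues of $\rho_\Pi(\Frob_w)$ are $q_w^{(n-1)/2}$ times the Satake parameters. The {\it modular points} are the $\rho_\Pi$ lying in $\cX$. We call a point {\it good} if it is modular and its restriction to $G_{E(\mu_{p^\infty})}$ is irreducible.

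Fix a CM type $\Sigma$. The Hodge--Tate weights of $\rho_\Pi$ at $\tau\in\Sigma$ are $\lambda_{\tau,i}+n-i$, where $\lambda_{\tau,1}\geq\dots\geq\lambda_{\tau,n}$. The dominant element $\lambda\in(\Z^n)^\Sigma=\Z^t$ is the {\it weight} of $\Pi$. Set
$$|\lambda|=\max|\lambda_{\tau,i}|,\qquad m(\lambda)=\min(\lambda_{\tau,i}-\lambda_{\tau,i+1}),$$
and call $\lambda$ {\it regular} if $m(\lambda)>0$. We write $V_\lambda$ for the corresponding irreducible representation of $\prod_\Sigma\GL_n$ over $L$. By Weyl's formula, $m(\lambda)^u\ll\dim V_\lambda\ll(1+|\lambda|)^u$.

Fix a coset $\WW$ of a subgroup $M\subset\Z^t$ of rank $r$ containing a regular weight, and put $b=u+r$. The Sen polynomials at the $\tau\in\Sigma$ have coefficients in $\OO(\cX)$ \cite{pq}. Let $\cX_\WW$ be the set of points whose Sen weights can be ordered as $\kappa_{\tau,i}+n-i$, with $\kappa$ in the affine span of $\WW$ over $\Qpb$. It is a closed analytic subset, since the map from roots to coefficients is finite.

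\subsection{Reduction of the theorems to three propositions}

\begin{prop}\label{many} Let $x$ be a modular point with weight in $\WW$, and let $f\in\OO(\cX)$ satisfy $f(x)\neq0$. There are $\lambda_1\in\WW$, an integer $N\geq 1$ and $\gamma>0$ with the following property. For every $\lambda\in\lambda_1+N\Z^t$ with $m(\lambda)$ large enough, there are at least $\gamma\dim V_\lambda$ good points $y$ of weight $\lambda$ with $f(y)\neq0$.
\end{prop}

\begin{prop}\label{few} We have $N(\cX,k)=O(k^b)$. If $Z\subset\cX$ is a closed analytic subset of dimension $e$, then $N(Z,k)=O((k^{b+1}\log k)^{e/(e+1)})$.
\end{prop}

\begin{prop}\label{tangent} At a good point $y\in \cX_\WW$, we have $\dim T_y\cX\leq u+t$ and $\dim_y\cX_\WW\leq b$.
\end{prop}

Let us deduce Theorems A, B and C. Let $\cY$ be an irreducible component of the Zariski closure of the modular points with weight in $\WW$. One of these points, say $x$, lies on $\cY$ and on no other component of the closure. As $\cX$ is quasi-Stein, some $f\in\OO(\cX)$ vanishes on the other components but not at $x$.

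Since $M$ contains a regular weight, there is $\varepsilon>0$ such that $\gg k^r$ elements $\lambda\in\lambda_1+NM$ satisfy $|\lambda|\leq k$ and $m(\lambda)\geq\varepsilon k$. By Proposition \ref{many}, $\gg k^{b}$ good points of these weights satisfy $f\neq0$, and they all lie on $\cY$. With Proposition \ref{few}, this proves Theorem C.

For $e\leq b-1$ we have $(b+1)\frac e{e+1}\leq b-\frac1b$, so Theorem C forces $\dim\cY\geq b$. Proposition \ref{tangent}, applied at a good point $y\in\cY$, then shows that $\cY$ is a component of $\cX_\WW$ of dimension $b$. If $\WW=\Z^t$, it also shows that $\cX$ is smooth at $y$. This proves Theorems B and A.

\section{The homology of unitary Shimura varieties}

\subsection{The group and the level}\label{level}
Let $G/F$ be the unitary group of an $n$-dimensional hermitian space over $E$, chosen to be quasi-split at all finite places. By the classification of hermitian spaces, we may take $G$ definite unless $n\equiv2\bmod4$ and $[F:\Q]$ is odd; we then put $d=0$. In the remaining case we take signature $(n-1,1)$ at one real place and $(n,0)$ at the others, and put $d=n-1$.

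We use the following parts of the endoscopic classification (\cite[\S2.5]{mok}, \cite[\S\S1.6, 1.7, 3.3]{kmsw}). The local and multiplicity statements concern only generic parameters.
\begin{itemize}
\item[(E1)] A discrete cohomological automorphic representation $\pi$ of $G$ has a weak base change $\Pi$ to $\GL_n(\AAA_E)$, hence a Galois representation.
\item[(E2)] If the weight of $\pi$ is regular, then $\Pi$ is an isobaric sum of conjugate self-dual cuspidal representations, and each $\pi_v$ lies in the $L$-packet of $\Pi_v$. (The summands are twists of representations satisfying (P1) and (P2), so they are tempered.)
\item[(E3)] If $\Pi$ is cuspidal and satisfies (P1) and (P2), the discrete $\pi$ with base change $\Pi$ are all the restricted tensor products of members of its local packets, each with multiplicity one. The archimedean packets consist of discrete series. The other ones are nonempty, have at most $2^n$ elements, and are obtained by parabolic induction from discrete packets of Levi subgroups.
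\end{itemize}

The Swan conductor of a point of $\cX$ at $w\nmid p$ is that of $\rhob$. So there is an ideal $\mathfrak n$ such that the set $\cA$ of all $\Pi$ satisfying (P1)--(P3), with conductor dividing $\mathfrak n$, contains those giving modular points. We now choose a level $K=\prod K_v=K^pK_p$.

For $v\notin S$, take $K_v$ hyperspecial.

For $v|p$, take $K_v$ hyperspecial if $v$ is unramified in $E$, and a special maximal parahoric subgroup otherwise. In the ramified case $G_{F_v}$ is residually split, so in all cases Macdonald's Plancherel measure is carried by unitary characters (\cite[Thm.~5.1.2]{mac}, see also \cite{hr}). The tempered representations with $K_v$-fixed vectors are therefore the spherical constituents of the principal series induced from unitary characters of $T(F_v)/(T(F_v)\cap K_v)$, where $T$ is the diagonal torus. Their base changes are unramified. Conversely, every unramified tempered parameter of $G(F_v)$ arises in this way: at a nonsplit $v$ its characters can be grouped in conjugate dual pairs, with one conjugate orthogonal character left over if $n$ is odd.

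For the other finite $v\in S$, take $K_v$ so small that all members of the packets of the $\Pi_v$, $\Pi\in\cA$, have $K_v$-fixed vectors. This is possible because they lie in finitely many Bernstein components. Indeed, there are finitely many irreducible parameters of bounded dimension and conductor up to unramified twist, and finitely many conjugate self-dual ones.

Let $\HH$ be the spherical Hecke algebra of $G$ over $\OO$ at the places outside $S$ which split in $E$. We call the places $w$ of $E$ above them {\it split}, and write $P_w\in\HH[z]$ for the Hecke polynomial. Sending $P_w$ to the characteristic polynomial of $\Frob_w$ defines a map $\HH\to R$. Its image is dense by Chebotarev's theorem. Let $\m\subset\HH$ be the inverse image of the maximal ideal.

\subsection{Homology}\label{homology}
For $U\subset K_p$ open, let $Y_U$ be the Shimura variety of ${\rm Res}_{F/\Q}G$ of level $K^pU$. It has complex dimension $d$, and is compact unless $d>0$ and $F=\Q$. Conjugating, we embed $K_p$ in $\prod_\Sigma\GL_n(\OO)$. Let $U_0\subset K_p$ be the subgroup of elements congruent to $1$ modulo $p^2$. It is torsion-free, so $Y_U$ is a manifold for $U\subset U_0$.

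Let $A_\lambda\subset V_\lambda^\vee$ be the lattice of sections of the corresponding line bundle on the flag scheme over $\OO$, and let $V_\lambda^\circ\subset V_\lambda$ be the dual lattice. For an $L$-representation $V$ of $K_p$, put
$$H_*(V)=H_*(Y_{U_0},V)_{K_p/U_0}.$$
This is the homology of level $K$. We give $H_*(V_\lambda)$ the norm whose unit ball is the image of $H_*(Y_{U_0},V_\lambda^\circ)$. Conventions are chosen so that automorphic representations of weight $\lambda$ contribute to $H_*(V_\lambda)$.

Let $\widetilde H_i=\varprojlim_U H_i(Y_U,\OO)$. It is the homology of a bounded complex $C$ of finite free $\OO[[U_0]]$-modules, and $C\otimes V$ computes $H_*(Y_{U_0},V)$. For $g\in K_p$ and $T\in\HH$, the operator $gT$ is induced by matrices over $\OO[[K_p]]$ which do not depend on $V$ (see e.g.\ \cite[\S2.1]{gn}). Consequently
\begin{equation}\label{dim}\dim H_*(V_\lambda)=O(\dim V_\lambda),\end{equation}
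and for $T\in\HH\otimes L$ there is a bounded measure $\mu_T$ on $K_p$ such that
\begin{equation}\label{lef}
{\rm Lef}_\lambda(T):=\sum_i(-1)^i\,{\rm tr}(T\,|\,H_i(V_\lambda))=\int_{K_p}{\rm tr}(g\,|\,V_\lambda)\,d\mu_T(g)
\end{equation}
for all $\lambda$.

The intersection product gives a pairing $H_d(V)\times H_d(V^\vee)\to L$, namely $\langle\xi,\xi'\rangle=\sum_{g\in K_p/U_0}\xi\cdot g\xi'$. Let $H_\lambda$ be the quotient of $H_d(V_\lambda)$ by its left kernel. This is the interior homology in degree $d$.

When $d>0$ and $F=\Q$ there is a boundary, attached to the Levi subgroup ${\rm Res}_{E/\Q}\GL_1\times\U(n-2)$. By Kostant's theorem, a boundary eigensystem of weight $\lambda$ has Galois representation $\psi\oplus\rho'\oplus\psi^{c\vee}\chi^{1-n}$. Here $\psi$ is an algebraic character whose conductor is bounded in terms of $K$. Its Hodge--Tate weights are $(k_i,n-1-k_j)$ for some $i\neq j$, where $k_i=\lambda_i+n-i$. Choose a split place $w_0=(\alpha)$ with $\alpha\equiv1$ modulo all these conductors, and put
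$$B_\lambda=\prod_{i\neq j}P_{w_0}\big(\alpha^{k_i}\bar\alpha^{\,n-1-k_j}\big)\in\HH .$$
Then $B_\lambda$ vanishes on the boundary eigensystems of weight $\lambda$. It does not vanish on any tempered eigensystem, because $|\alpha^{k_i}\bar\alpha^{n-1-k_j}|\neq q_{w_0}^{(n-1)/2}$. If there is no boundary, put $B_\lambda=1$.

Interior cohomology contains cuspidal cohomology and is a subquotient of $L^2$-cohomology. For regular $\lambda$, only discrete series have cohomology at infinity. Recall also that discrete automorphic representations which are tempered at infinity are cuspidal. With \S\ref{level} and Bernstein's uniform bound on the dimensions of $K_v$-fixed vectors, we obtain the following.

\begin{lemma}\label{spectrum}
{\rm (i)} Each $\Pi\in\cA$ of weight $\lambda$ occurs in $H_*(V_\lambda)$, only in degree $d$ and in the interior. Its multiplicity is bounded independently of $\Pi$ and $\lambda$.

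{\rm (ii)} If $\lambda$ is regular, the interior homology is concentrated in degree $d$, is semisimple over $\HH$, and coincides with the $L^2$-cohomology. Each eigensystem in $H_\lambda$ is tempered. Its Galois representation is of type $\U(n)$, unramified outside $S$, and crystalline of weight $\lambda$ above $p$. If this representation is irreducible, it comes from a $\Pi$ satisfying {\rm (P1)--(P3)}.
\end{lemma}

\subsection{Analytic functions as operators}
Choose $X_1,\dots,X_g\in\m$ which generate $R$ topologically. They embed $\cX$ as a closed subspace of the open unit polydisc.

\begin{lemma}\label{approx}
{\rm (i)} There is $\eta<1$ such that $|X_i(x)|\leq\eta$ for all $i$ and all modular points $x$.

{\rm (ii)} For $f\in\OO(\cX)$, there is a sequence in $\HH\otimes L$ which converges on $H_*(V_\lambda)$, uniformly in $\lambda$, to a uniformly bounded operator $\tilde f$. Its eigenvalue on an eigensystem $y$ is $f(y)$ if $y\in\cX$, and $0$ if $y$ does not reduce to $\m$.
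\end{lemma}

\begin{pf} Let $I\subset\HH$ be the annihilator of $H_*(Y_{U_0},\OO/p)$, an ideal of finite index. As $U_0$ acts trivially on $V_\lambda^\circ/p$, the ideal $I$ kills $H_*(Y_{U_0},V_\lambda^\circ/p)$, hence its submodule $H_*(Y_{U_0},V^\circ_\lambda)/p$. So the elements of $I$ have norm $\leq|p|$ on every $H_*(V_\lambda)$. Since $\HH/I$ is finite, there are $Q\in\HH\setminus\m$ and $h\geq1$ with $Q\m^h\subset I$. By Lemma \ref{spectrum}~(i), assertion (i) holds with $\eta=|p|^{1/h}$.

The ideal $I$ contains $p$ and a monic polynomial in $Q$. Hence $Q^{j!}$ converges uniformly to an idempotent $\epsilon$, the projector onto the eigensystems reducing to $\m$. Moreover $\epsilon X^\beta$ has norm at most $|p|^{\lfloor|\beta|/h\rfloor}$ for each multi-index $\beta$. Extend $f$ to a power series $\sum c_\beta X^\beta$ converging on the open polydisc, and put $\tilde f=\sum c_\beta\,\epsilon X^\beta$.
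\end{pf}

\begin{remark}{\rm By (i), the modular points are never dense in $\cX$ for the $p$-adic topology. This answers a question raised in \cite[\S1]{fern}; compare \cite{pan}.}\end{remark}

\section{Modular points outside a hypersurface}

In this section we prove Proposition \ref{many}. Let $x$ and $f$ be as in its statement, and let $\lambda_0\in\WW$ be the weight of $x$.

\subsection{Moving away from the walls}

\begin{lemma}\label{move} Let $\mu_0\in M$ be regular. For all large $j$, the operator $\tilde f$ is nonzero on $H_{\lambda}$, where $\lambda=\lambda_0+j!\mu_0$.
\end{lemma}

\begin{pf} For $g\in\GL_n(\OO)$, the complete symmetric functions $h_i(g)$, $i>-n$, satisfy the linear recurrence given by the characteristic polynomial of $g$. Modulo $p^a$, they are thus periodic in $i$, with period dividing the order of $\GL_n(\OO/p^a)$. By the Jacobi--Trudi formula, ${\rm tr}(g|V_\lambda)\to{\rm tr}(g|V_{\lambda_0})$ uniformly on $K_p$ as $j\to\infty$. By \eqref{lef}, ${\rm Lef}_\lambda(T)\to{\rm Lef}_{\lambda_0}(T)$ for every $T\in\HH\otimes L$, hence also for every uniform limit of such operators.

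Choose $T_0\in\HH$ which is nonzero at $x$ and zero on the other eigensystems of $H_*(V_{\lambda_0})$. Put $T=T_0B_{\lambda_0}\tilde f$. By Lemma \ref{spectrum}~(i), ${\rm Lef}_{\lambda_0}(T)\neq0$. So for large $j$, the operator $T$ has an eigenvalue on $H_*(V_\lambda)$ of absolute value at least $|{\rm Lef}_{\lambda_0}(T)|$.

As $\alpha$ is a $p$-adic unit, $B_\lambda-B_{\lambda_0}$ tends to $0$ $p$-adically. Hence the eigenvalues of $T$ on the boundary eigensystems of weight $\lambda$ tend uniformly to $0$. The eigenvalue just found therefore belongs to an interior eigensystem, which occurs in $H_\lambda$ by Lemma \ref{spectrum}~(ii).
\end{pf}

\subsection{Lifting to completed homology}
Let $\widetilde H^i$ be the completed cohomology of tame level $K^p$, with coefficients in $L$. Lan and Pan \cite{lp} prove, for any Shimura variety, that sufficiently regular infinitesimal characters occur in the locally analytic completed cohomology only in the middle degree. We use their theorem in the following form, which is empty for $d=0$.

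\begin{thm}[Lan--Pan]\label{lanpan} If $m(\lambda)$ is large enough and $i<d$, no nonzero locally analytic vector of $\widetilde H^i$ has the infinitesimal character of $V_\lambda$ or of $V_\lambda^\vee$.
\end{thm}

\begin{lemma}\label{edge} If $m(\lambda)$ is large enough and $V$ is $V_\lambda$ or $V_\lambda^\vee$, the natural map $\widetilde H_d\otimes V\to H_d(V)$ is surjective.
\end{lemma}

\begin{pf} Put $\Lambda=\OO[[U_0]]$. In view of the spectral sequence ${\rm Tor}_a^\Lambda(\widetilde H_i,V)\Rightarrow H_{a+i}(Y_{U_0},V)$, it is enough to show that these Tor groups vanish for $i<d$.

Let $\mathcal D$ be the locally analytic distribution algebra of $U_0$. Let $\mathfrak z$ be the annihilator of $V$ in the center of the enveloping algebra; it is central in $\mathcal D$. By \cite[\S\S4, 5, 7]{st}, $\widetilde H_i\otimes_\Lambda\mathcal D$ is coadmissible and dual to the space of locally analytic vectors of $\widetilde H^i$. By Theorem \ref{lanpan}, its quotient by $\mathfrak z$ is zero.

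Again by \cite{st}, $\mathcal D$ has a noetherian Banach completion $\mathcal D'$ which is flat over $\Lambda$ and acts on $V$. The Artin--Rees lemma holds for centrally generated ideals, so the $\mathfrak z$-adic completion $\mathcal D''$ of $\mathcal D'$ is flat over $\mathcal D'$, and $\widetilde H_i\otimes_\Lambda\mathcal D''=0$. As $V$ is a $\mathcal D''$-module, we get
$${\rm Tor}_a^\Lambda(\widetilde H_i,V)={\rm Tor}_a^{\mathcal D''}(\widetilde H_i\otimes_\Lambda\mathcal D'',V)=0.$$
\end{pf}

\subsection{A rank estimate}

\begin{lemma}\label{rank} There are $\lambda_1\in\WW$ and $N\geq1$ such that, for every dominant $\mu$, the rank of $\tilde f$ on $H_{\lambda_1+N\mu}$ is at least $\dim V_\mu$.
\end{lemma}

\begin{pf} Take $\lambda_1=\lambda_0+j!\mu_0$ with $j$ large. For $\xi,\xi'\in\widetilde H_d$, define an endomorphism $\Phi$ of $V_\lambda^\vee$, for all $\lambda$ at once, by
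$$\langle v,\Phi v'\rangle=\langle\tilde f(\xi\otimes v),\xi'\otimes v'\rangle,\qquad v\in V_\lambda,\ v'\in V_\lambda^\vee .$$
The rank of $\Phi$ on $V_\lambda^\vee$ is at most that of $\tilde f$ on $H_\lambda$. By Lemmas \ref{move} and \ref{edge}, we may choose $\xi$ and $\xi'$ so that $\Phi\neq0$ on $V_{\lambda_1}^\vee$.

For $T\in\HH\otimes L$, define a bounded measure on $K_p$ by $\theta_T(gU)=(T\xi_U)\cdot(g\xi'_U)$, where $U\subset U_0$ is open and normal in $K_p$. Modulo any power of $p$, the local system $V_\lambda^\circ$ becomes constant on some $Y_U$. The projection formula then gives
$$\langle T(\xi\otimes v),\xi'\otimes v'\rangle=\int_{K_p}\langle v,gv'\rangle\,d\theta_T(g).$$
By Lemma \ref{approx}, $\Phi$ is therefore a limit of operators given by bounded measures, uniformly on the ring $A=\bigoplus_\lambda A_\lambda$.

We extend scalars to the maximal unramified extension of $\OO$, so that the residue field is algebraically closed. A product of nonzero homogeneous elements of $A/\varpi$ is nonzero, as the flag variety is integral.

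Choose $\phi\in A_{\lambda_1}$ with $\Phi\phi=\varpi^a\phi'$, where $a\in\Z$ and $\phi'\in A\setminus\varpi A$. Choose a bounded measure $\theta$ with $(\Phi-\theta)A\subset\varpi^{a+1}A$, and $a'\geq|a|$ such that $\varpi^{a'}\theta$ is integral. Let $U\subset K_p$ be an open normal subgroup acting trivially on $A/\varpi^{a+a'+1}$. Let $g_1,\dots,g_N$ represent $K_p/U$. For $s\in A_\mu$, put
$$h(s)=\prod_{i=1}^Ng_is\in A_{N\mu}.$$
This element is $K_p$-invariant modulo $\varpi^{a+a'+1}$. Hence, modulo $\varpi^{a+1}A$,
$$\Phi(\phi\,h(s))\equiv\theta(\phi\,h(s))\equiv\theta(\phi)\,h(s)\equiv\varpi^a\phi'\,h(s).$$
So the rank of $\Phi$ in weight $\lambda_1+N\mu$ is at least the dimension of the span of the $h(s)$ modulo $\varpi$.

Now $h$ induces a homogeneous polynomial map on $A_\mu/\varpi$ which vanishes only at $0$. Fewer than $\dim V_\mu$ homogeneous polynomials on this space would have a nontrivial common zero. So the span has dimension at least $\dim V_\mu$.
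\end{pf}

\subsection{Almost all eigensystems are good}

\begin{lemma}\label{good} The eigensystems of $H_\lambda$ which lie in $\cX$ and are not good have total multiplicity $o(\dim V_\lambda)$ as $m(\lambda)\to\infty$.
\end{lemma}

\begin{pf} Let $w$ be a split place. Let $\Omega$ be the compact space of $(z_1,\dots,z_n)\in(S^1)^n$ modulo permutations and homotheties. Let ${\bf P}_\lambda$ be the measure on $\Omega$ which counts the Satake parameters at $w$ of $H_\lambda$, divided by $\dim V_\lambda$.

Let $T$ be a spherical function on $\GL_n(E_w)$ supported on $|\det|=1$. The Satake transforms of such functions are dense in the continuous functions on $\Omega$. Arthur's formula \cite[Thm.~6.1]{arthur} expresses ${\rm tr}(T|H_\lambda)$ as a sum over a finite set of rational conjugacy classes, independent of $\lambda$. All its terms are $o(\dim V_\lambda)$, except those of the central elements of $G(F)$ \cite[Lemmas 6.10, 6.11]{sht}. The central elements which occur are units at every place, hence roots of unity. So ${\bf P}_\lambda(T)=c_\lambda T(1)+o(1)$, with $c_\lambda$ bounded and independent of $T$. Thus any sequence of weights with $m(\lambda)\to\infty$ has a subsequence along which ${\bf P}_\lambda$ converges weakly to a multiple of the Plancherel measure. This measure is absolutely continuous with respect to the Haar measure.

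Let $\rho\in\cX$ be an eigensystem of $H_\lambda$. Suppose first that $\rho$ has a subrepresentation $\rho_1$ of dimension $a$, with $0<a<n$. Put $\psi=(\det\rho_1)^n(\det\rho)^{-a}$. For some $J\subset\{1,\dots,n\}$ with $a$ elements,
$$\psi(\Frob_w)=\prod_{i\in J}z_i^n\Big/\prod_{i=1}^nz_i^a ,$$
and the right side is a nontrivial character of $(S^1)^n$.

The character $\psi$ is crystalline above $p$. Given $\lambda$, there are boundedly many possibilities for its Hodge--Tate weights. Its reduction takes values in a fixed finite field, so its order on the inertia groups away from $p$ is bounded. By class field theory, $\psi(\Frob_w)$ lies in a set depending only on $\lambda$, of bounded cardinality.

The reducible $\rho$ therefore lie in a bounded number of sets
$$\Omega_\zeta=\Big\{z\in\Omega:\ \prod_{i\in J}z_i^n=\zeta\prod_{i=1}^n z_i^{|J|}\text{ for some }J\text{ with }0<|J|<n\Big\},$$
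where $\zeta\in S^1$ depends on $\lambda$. Each $\Omega_\zeta$ is closed and of measure zero. Along a subsequence for which both $\zeta$ and ${\bf P}_\lambda$ converge, we get ${\bf P}_\lambda(\Omega_\zeta)\to0$. So the reducible $\rho$ have total multiplicity $o(\dim V_\lambda)$.

Suppose now that $\rho$ is irreducible, hence modular, but not good. The commutant of $\rho(G_{E(\mu_{p^\infty})})$ then has dimension $>1$, and it is a sum of characters of ${\rm Gal}(E(\mu_{p^\infty})/E)$. Thus $\rho\simeq\rho\otimes\psi$ for a nontrivial such character, and $\psi^n=1$. There are finitely many possible $\psi$. For each one, choose a split $w$ with $\psi(\Frob_w)\neq1$. Then $z_1+\dots+z_n=0$, which again defines a closed set of measure zero.
\end{pf}

We can now prove Proposition \ref{many}. If $\lambda=\lambda_1+N\mu$ and $m(\lambda)$ is large, then $\mu$ is dominant, and $\dim V_\mu\gg\dim V_\lambda$ by Weyl's formula. By Lemma \ref{rank}, the eigensystems $y\in\cX$ of $H_\lambda$ with $f(y)\neq0$ have total multiplicity $\gg\dim V_\lambda$. By Lemma \ref{good}, the same is true of the good ones among them. Each of these has bounded multiplicity by Lemma \ref{spectrum}~(i). \hfill$\Box$

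\section{Modular points on a subvariety}

In this section we prove Proposition \ref{few}. The group ${\rm Aut}(\C)$ acts on $\cA$, compatibly with Frobenius polynomials \cite[Thm.~3.13]{clozel}. It acts on weights through a finite group which preserves $|\lambda|$. Let $\cA_k$ be the union of the orbits of the $\Pi\in\cA$ whose weight $\lambda$ lies in $\WW$ and satisfies $|\lambda|\leq k$. By \eqref{dim} and Lemma \ref{spectrum}~(i),
$$|\cA_k|=O(k^{r}\cdot k^u)=O(k^b).$$
This gives the first assertion of the proposition.

\subsection{Separating automorphic representations}
Let $\nu=(\nu_w)$ run over the families of partitions with at most $n$ parts, indexed by the places of $E$ outside $S$ and almost all zero. Put $\|\nu\|=\prod q_w^{|\nu_w|}$. Let $s_\nu(\Pi)$ be the product over $w$ of the Schur polynomials $s_{\nu_w}$, evaluated at the Satake parameters of $\Pi_w$. By temperedness, $|s_\nu(\Pi)|\leq\|\nu\|^n$.

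\begin{lemma}\label{separate} There is a constant $C_0$ such that, for large $k$, the matrix $(s_\nu(\Pi))$, with $\Pi\in\cA_k$ and $\|\nu\|\leq k^{C_0}$, has rank $|\cA_k|$.
\end{lemma}

\begin{pf} For $\Pi,\Pi'\in\cA_k$, Cauchy's identity gives
$$L^S(s,\Pi\times\Pi'^\vee)=\sum_\nu s_\nu(\Pi)\overline{s_\nu(\Pi')}\,\|\nu\|^{-s}.$$
Assume $\Pi\neq\Pi'$. Their central characters are trivial on the positive reals at infinity, so $\Pi'$ is not a twist of $\Pi$ by a power of $|\det|$. Hence this function is entire \cite{mw}, and of polynomial growth in vertical strips \cite{gs}.

We bound it on ${\rm Re}(s)=-1$ by the functional equation. The conductor of the pair is bounded \cite{bh}. By temperedness, so are the inverses of the Euler factors in $S$, and the dual $L$-function on ${\rm Re}(s)=2$. The archimedean factors are of the form $\Gamma_\C(s+a)$, with integers $0\leq a\leq2k+n$, and
$$\left|\frac{\Gamma(1-s+a)}{\Gamma(s+a)}\right|=|(s+a)(s+a+1)(s+a+2)|$$
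on this line. So $L^S(s,\Pi\times\Pi'^\vee)=O((k+|s|)^{C_1})$ there, for some constant $C_1$.

Fix a smooth function $\omega\geq0$ supported in $[1/2,2]$ with $\omega(1)=1$. Fix also a place $w_1$ outside $S$. For $X=q_{w_1}^{nj}$, put
$$\mathcal G(\Pi,\Pi')=\sum_\nu\omega(\|\nu\|/X)\,s_\nu(\Pi)\overline{s_\nu(\Pi')} .$$
By Mellin inversion and a shift of the contour to ${\rm Re}(s)=-1$, we have $\mathcal G(\Pi,\Pi')=O(k^{C_1}/X)$ for $\Pi\neq\Pi'$. On the other hand $\mathcal G(\Pi,\Pi)\geq1$: all its terms are nonnegative, and the partition $(j,\dots,j)$ at $w_1$ contributes $1$. Choose $j$ so that $X\asymp k^{C_1+b+1}$. For large $k$, the matrix $\mathcal G$ is strictly diagonally dominant, hence invertible.
\end{pf}

\subsection{Determinants along a subvariety}
Let $v_p$ be the valuation of $\Qpb$ with $v_p(p)=1$.

\begin{lemma}\label{padic} Let $Z\subset\cX$ be a closed analytic subset of dimension $e\geq1$. There are $\gamma>0$ and $\ell_0$ such that, for $\ell\geq\ell_0$, any modular points $y_1,\dots,y_\ell\in Z$ and any $f_1,\dots,f_\ell\in R$,
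$$v_p\big(\det(f_j(y_i))\big)\geq\gamma\,\ell^{1+1/e}.$$
\end{lemma}

\begin{pf} Let $\eta$ be as in Lemma \ref{approx}. Enlarging $L$, assume $\eta<|\varpi|$, and put $X_i'=X_i/\varpi$. There is $\delta>0$ such that $v_p(X'_i(y))\geq\delta$ for every modular point $y$.

Let $\mathcal R$ be the image of $\OO\langle X'\rangle$ in the affinoid algebra of $Z\cap\{|X'|\leq1\}$. It contains the image of $R$. It is flat over $\OO$, so $\mathcal R/\varpi$ is a quotient of $\F[X']$ of dimension at most $e$. Choose, degree by degree, a set $\mathcal S$ of monomials forming a basis of $\mathcal R/\varpi$. By the theory of the Hilbert function, $\mathcal S$ has $O(D^e)$ elements of degree $\leq D$, for $D\geq 1$.

By successive approximation, each element of $\mathcal R$ is a convergent $\OO$-linear combination of elements of $\mathcal S$. By multilinearity, we may thus assume that the $f_j$ are distinct elements of $\mathcal S$. For large $\ell$, at least half of them have degree $\gg\ell^{1/e}$. The column of a monomial of degree $D$ has valuation at least $\delta D$, and the lemma follows.
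\end{pf}

\subsection{Proof of Proposition \ref{few}}
If $e=0$, then $Z$ has finitely many points in $\{|X|\leq\eta\}$ and there is nothing to prove. Assume $e\geq1$. For $\Pi\in\cA_k$, put
$$a_\nu(\Pi)=\|\nu\|^{k+(n-1)/2}s_\nu(\Pi).$$
This is a product of Schur polynomials in the numbers $q_w^k\beta$, where $\beta$ runs over the eigenvalues of $\rho_\Pi(\Frob_w)$. In particular, on the modular points it is the value of an element of $R$.

The numbers $q_w^k\beta$ are algebraic integers. Indeed, let $p'$ be the residue characteristic of $w$. At any prime other than $p'$, the number $\beta$ is a unit, being an eigenvalue of an element in the compact image of a Galois representation. At a prime above $p'$, it is an eigenvalue of the linearized Frobenius of a crystalline representation with Hodge--Tate weights $\geq-k$. So $q_w^k\beta$ is integral there by weak admissibility.

By Lemma \ref{separate}, the matrix $(a_\nu(\Pi))$ has a nonzero minor $\Delta$ of size $|\cA_k|$ in which all $\|\nu\|\leq k^{C_0}$. The group ${\rm Aut}(\C)$ permutes its rows, so $\Delta^2$ is a nonzero rational integer. Its entries have complex absolute value $k^{O(k)}$. Therefore
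$$v_p(\Delta)\log p\leq\log|\Delta|_\C=O\big(|\cA_k|\,k\log k\big)=O(k^{b+1}\log k).$$

Let $\ell=N(Z,k)$, and assume $\ell\geq\ell_0$. Expand $\Delta$ by Laplace's rule along the $\ell$ rows corresponding to these points of $Z$. Each term is the product of a determinant as in Lemma \ref{padic} and an algebraic integer. Hence $v_p(\Delta)\geq\gamma\ell^{1+1/e}$, and $\ell^{1+1/e}=O(k^{b+1}\log k)$. \hfill$\Box$

\section{Tangent spaces and end of the proof}

It remains to prove Proposition \ref{tangent}. Let $y=\rho_\Pi$ be a good point, and let $W={\rm Ad}'(\rho_\Pi)$ be the extension of ${\rm ad}\,\rho_\Pi$ to $G_F$ defined by the polarization \cite[\S6]{fern}. As $\rho_\Pi$ is absolutely irreducible, its deformations are the same as those of its determinant \cite{chdet}. So $T_y\cX=H^1(G_{F,S},W)$.

Thorne's theorem \cite[Thm.~A]{thorne} states that $H^1_f(F,W)=0$ for any regular algebraic, polarizable, cuspidal $\Pi$ such that $\rho_\Pi$ is irreducible over $E(\mu_{p^\infty})$. It applies here. Since $\Pi$ is tempered, we have $H^1_f(F_v,W)=H^1(F_v,W)$ for $v\nmid p$, and $H^1_f(F_v,W)=H^1_g(F_v,W)$ for $v|p$ (see \cite[\S1]{nt}). We obtain an injection
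$$T_y\cX\hookrightarrow\bigoplus_{v|p}H^1(F_v,W\otimes B_{\rm dR}^+)\simeq\bigoplus_{v|p}\Fil^0D_{\rm dR}(W_{|G_{F_v}}),$$
where the isomorphism is the inverse of the cup product with $\log\chi$ \cite[Ch.~II, Prop.~1.2.3]{kato}.

The Hodge--Tate weights of $\rho_\Pi$ are distinct. So the right side is a product, indexed by $\Sigma$, of Borel subalgebras of $\mathfrak{gl}_n$. It has dimension $u+t$, which proves the first assertion.

Near $y$, the $t$ Sen weights are analytic functions. Up to sign, their derivative is the natural map to $\bigoplus_v H^1(F_v,W\otimes\C_p)$. This is the projection $\Fil^0\to\Fil^0/\Fil^1$, whose kernel has dimension $u$. Near $y$, the set $\cX_\WW$ is a finite union of inverse images of affine subspaces of dimension $r$ under the Sen weights. Each of them has a tangent space of dimension at most $u+r$ at $y$. Hence $\dim_y\cX_\WW\leq b$. This proves Proposition \ref{tangent}, and with it Theorems A, B and C. \hfill$\Box$

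\begin{thebibliography}{99}\small
\bibitem{allen} P. Allen, {\it On automorphic points in polarized deformation rings}, Amer. J. Math. 141 (2019).
\bibitem{arthur} J. Arthur, {\it The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989).
\bibitem{agikms} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez, S. W. Shin, {\it Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.
\bibitem{blggt} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, {\it Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem{bp} E. Bombieri, J. Pila, {\it The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).
\bibitem{bh} C. Bushnell, G. Henniart, {\it An upper bound on conductors for pairs}, J. Number Theory 65 (1997).
\bibitem{ce} F. Calegari, M. Emerton, {\it The Hecke algebra $T_k$ has large index}, Math. Res. Lett. 11 (2004).
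\bibitem{car} A. Caraiani, {\it Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012); {\it Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem{fern} G. Chenevier, {\it On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'ENS 44 (2011); arXiv:0911.5726.
\bibitem{chdet} G. Chenevier, {\it The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, LMS Lecture Note Ser. 414 (2014).
\bibitem{clozel} L. Clozel, {\it Motifs et formes automorphes}, Perspect. Math. 10 (1990).
\bibitem{cmq} A. Conti, M. Moakher, J. Quast, {\it The trianguline variety for reductive groups}, arXiv:2607.02215.
\bibitem{dk} W. Duke, E. Kowalski, {\it A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000).
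\bibitem{ep} M. Emerton, V. Pa\v sk\=unas, {\it On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. 7 (2020).
\bibitem{gn} T. Gee, J. Newton, {\it Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu 21 (2022).
\bibitem{gs} S. Gelbart, F. Shahidi, {\it Boundedness of automorphic $L$-functions in vertical strips}, J. Amer. Math. Soc. 14 (2001).
\bibitem{gm} F. Gouv\^ea, B. Mazur, {\it On the density of modular representations}, AMS/IP Stud. Adv. Math. 7 (1998).
\bibitem{hr} T. Haines, S. Rostami, {\it The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010).
\bibitem{hd} C. Halleck-Dub\'e, {\it The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.
\bibitem{hb} D. R. Heath-Brown, {\it The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).
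\bibitem{hms} E. Hellmann, C. Margerin, B. Schraen, {\it Density of automorphic points in deformation rings of polarized global Galois representations}, Duke Math. J. 171 (2022).
\bibitem{hs} V. Hernandez, B. Schraen, {\it The infinite fern in higher dimensions}, arXiv:2210.10564.
\bibitem{kmsw} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, {\it Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem{kato} K. Kato, {\it Lectures on the approach to Iwasawa theory for Hasse--Weil $L$-functions via $B_{\rm dR}$, I}, Lecture Notes in Math. 1553 (1993).
\bibitem{lp} K.-W. Lan, L. Pan, {\it Some vanishing results for the rational completed cohomology of Shimura varieties}, arXiv:2603.27932.
\bibitem{mac} I. G. Macdonald, {\it Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Inst. 2 (1971).
\bibitem{mw} C. M\oe glin, J.-L. Waldspurger, {\it Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'ENS 22 (1989).
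\bibitem{mok} C. P. Mok, {\it Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
\bibitem{nt} J. Newton, J. Thorne, {\it Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023).
\bibitem{pan} L. Pan, {\it A note on some $p$-adic analytic Hecke actions}, arXiv:2012.04845.
\bibitem{pq} V. Pa\v sk\=unas, J. Quast, {\it Infinitesimal characters and Lafforgue's pseudocharacters}, arXiv:2505.03544.
\bibitem{st} P. Schneider, J. Teitelbaum, {\it Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem{sht} S. W. Shin, N. Templier, {\it Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions}, Invent. Math. 203 (2016).
\bibitem{thorne} J. Thorne, {\it On the vanishing of adjoint Bloch--Kato Selmer groups of irreducible automorphic Galois representations}, Pure Appl. Math. Q. 18 (2022); arXiv:2207.04925.
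\bibitem{urban} E. Urban, {\it Eigenvarieties for reductive groups}, Ann. of Math. 174 (2011).
\end{thebibliography}

\end{document}
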